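\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Hurwitz zeta identities by completing the square]
{Bivariate identities for the Hurwitz zeta function by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of the identity of Kh.~and T.~Hessami Pilehrood for
values of the Hurwitz zeta function, which unifies the formulas of Koecher, Cohen and
Bailey-Borwein-Bradley. The proof imitates the calculus reduction formula for
$\int q(z)^{-n}\,dz$ with $q$ quadratic: we complete one square and sum by parts once.
No WZ certificate has to be found or checked, and the accelerated series need not be known
in advance. As an application, the same square shortens the proof of two supercongruences
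conjectured by Guillera, Zudilin and Z.-W.~Sun.
\end{abstract}

\maketitle

\section{Introduction}

Values of the Riemann zeta function $\zeta(s)=\sum_{k\ge1}k^{-s}$ at integers can often be
written as geometrically convergent series. The best known example,
\begin{equation}
\zeta(3)=\frac52\sum_{n=1}^{\infty}\frac{(-1)^{n-1}}{n^3\binom{2n}{n}},
\label{markov}
\end{equation}
is due to Markov (see \cite{ks}) and became famous through Ap\'ery's work.
Koecher \cite{ko} extended (\ref{markov}) to a generating function for the numbers
$\zeta(2n+3).$ A counterpart for $\zeta(4n+3)$ was discovered by Borwein and Bradley \cite{bb}
and established by Almkvist and Granville \cite{ag}. These two results are the cases $v=0$
and $u=0$ of Cohen's formula
\begin{equation}
\sum_{k=1}^{\infty}\frac{k}{k^4-u^2k^2-v^4}=\frac12\sum_{n=1}^{\infty}
\frac{(-1)^{n-1}(5n^2-u^2)}{n\binom{2n}{n}}\,
\frac{\prod_{j=1}^{n-1}((j^2-u^2)^2+4v^4)}{\prod_{j=1}^{n}(j^4-u^2j^2-v^4)},
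\label{cohen}
\end{equation}
whose first proofs, by Bradley \cite{br} and Rivoal \cite{ri}, pass through a finite
combinatorial identity. An analogue for $\zeta(2n+2)$ was obtained by Bailey, Borwein and
Bradley \cite{bbb}.

In 2011, Kh.~and T.~Hessami Pilehrood \cite[Theorem 1]{hp} found an identity for the Hurwitz
zeta function $\zeta(s,\alpha)=\sum_{k\ge0}(k+\alpha)^{-s}$ that has all these formulas as
special or limiting cases. They feed a hypergeometric kernel to a Maple package, obtain a
Wilf-Zeilberger (WZ) pair, and apply a summation formula for such pairs. To check this proof,
one has to verify the WZ equation, which amounts to a polynomial identity of degree six in
five variables, and also two limit conditions in the summation formula.

Later work placed identities of this type in a larger setting. Chu and Zhang \cite{cz} used
Abel's summation by parts to derive recurrences for Dougall's well-poised series with five
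parameters. These yield many accelerations, including one with ratio $-1/4$
\cite[Theorem 9]{cz}; see \cite{sh} for a recent use of it. Up to a constant factor, the sum
treated in \cite[Theorem 1]{hp} is a special case of Dougall's series. Guillera \cite{gu} and
Au \cite{au} showed how to obtain such accelerations from computer-generated WZ pairs.

In this paper we derive the Hessami Pilehrood identity from the equality
$$
m^2-4xy(m-xy)=(m-2xy)^2
$$
and a single summation by parts. We need no certificate, no additional parameters and no
hypergeometric theorem. The products and the quadratic polynomial in the accelerated series
come out of the calculation. Since the argument works for any monic even quartic, it proves
Theorems 1 and 3 of \cite{hp} at once, where two WZ pairs were used before. Theorems 2 and 4 of
\cite{hp} then follow in a few lines. In the last section we apply the same square to the
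supercongruences of \cite[Theorem 8]{hp}.

Several ingredients are old. Iterating a first-order recurrence for remainders goes back to
Markov and Koecher (see \cite{ks,dv}), and summation by parts is the tool of \cite{cz}.
Our sums $S_n$ are the row sums of the kernel of \cite{hp}, so the recurrence (\ref{red})
below is also what one gets by summing the WZ equation of that paper. The contribution here is
the direct derivation of this recurrence from the discriminant identity (\ref{key}),
an argument we have not seen in the literature.

\section{Background}

We first recall the calculus exercise that serves as our model; it is not used in the proofs.
Suppose that $q(z)=z^2-\sigma z+\tau$ has no zeros on $[z_0,\infty),$ and put
$I_n=\int_{z_0}^{\infty}q(z)^{-n}\,dz.$ Completing the square gives
$$
q'(z)^2-4q(z)=\sigma^2-4\tau.
$$
After multiplication by $n/q(z)^{n+1}$ and one integration by parts, this becomes
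\begin{equation}
(4n-2)I_n+n(\sigma^2-4\tau)I_{n+1}=\frac{q'(z_0)}{q(z_0)^n}.
\label{calc}
\end{equation}
For $q(z)=z^2+1,$ iteration of (\ref{calc}) leads to Euler's series for the arctangent.

Now put $z=x^2,$ replace the integral by a sum, and replace the $n$th power by a product of
$n$ consecutive values. This suggests the following notation. For $\sigma,\tau\in{\mathbb C}$
and integers $n\ge1,$ let
$$
Q(x)=x^4-\sigma x^2+\tau,\qquad D_n(x)=Q(x)Q(x+1)\cdots Q(x+n-1).
$$
If $c\in{\mathbb C}$ and $Q(c+k)\ne0$ for $k=0,1,2,\ldots,$ let
$$
S_n(c)=\sum_{k=0}^{\infty}\frac{2(c+k)+n-1}{D_n(c+k)}.
$$
This series converges absolutely. The role of the discriminant will be played by
$$
R(n)=(n^2-\sigma)^2-4\tau .
$$
As usual, $(z)_n=z(z+1)\cdots(z+n-1)$ and $(z)_0=1.$ A symbol containing $\pm$ denotes the
product over all choices of signs, so that $(z\pm a)_n=(z+a)_n(z-a)_n.$

\section{The identities}

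\begin{theorem} \label{t1}
Let $a,\alpha,\beta$ be complex numbers such that none of $\alpha\pm a,$ $\beta\pm a$ lies in
$\{0,-1,-2,\ldots\}.$ Then the sum
$$
\Phi(a)=\sum_{k=0}^{\infty}\frac{2k+\alpha+\beta}{((k+\alpha)^2-a^2)((k+\beta)^2-a^2)}
$$
satisfies
\begin{equation}
\begin{split}
\Phi(a)=\sum_{n=1}^{\infty}&\frac{(-1)^{n-1}(1\pm(\alpha-\beta))_{n-1}(1\pm2a)_{n-1}}
{n\binom{2n}{n}(\alpha\pm a)_n(\beta\pm a)_n}\\
&\times\bigl(5n^2+3n(\alpha+\beta-2)+2(\alpha-1)(\beta-1)-2a^2\bigr).
\end{split}
\label{main}
\end{equation}
If also $\alpha\ne\beta$ and $\alpha,\beta\notin\{0,-1,-2,\ldots\},$ then
\begin{equation}
\frac{1}{\beta-\alpha}\sum_{n=0}^{\infty}\bigl(\zeta(2n+2,\alpha)-\zeta(2n+2,\beta)\bigr)a^{2n}
\label{gen}
\end{equation}
is the Maclaurin series of $\Phi,$ and it equals the right-hand side of {\rm(\ref{main})}
whenever it converges.
\end{theorem}

In \cite[Theorem 1]{hp} the identity is stated for the series (\ref{gen}) with $|a|<1.$
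This series can diverge there, for example when $\alpha=1/3,$ $\beta=2/3,$ $a=1/2,$ and it
must then be read as its continuation $\Phi(a).$ Theorem \ref{t1} covers both situations.

\begin{proof}
In the first three steps, $Q$ and $c$ are arbitrary as in Section 2.

\smallskip
{\it Step 1: completing the square.} Fix $n\ge1,$ and put $y=x+n$ and
$m=m(x)=x^2+y^2-\sigma.$ Factoring $y^4-x^4$ and $x^3+y^3,$ we have
\begin{align*}
Q(y)-Q(x)&=n(x+y)\,m,\\
xQ(y)+yQ(x)&=(x+y)\bigl(xy(m-xy)+\tau\bigr).
\end{align*}
Take $m$ times the first line minus $4n$ times the second. On the right we get
$n(x+y)((m-2xy)^2-4\tau),$ and $m-2xy=n^2-\sigma.$ Hence
\begin{equation}
n(x+y)R(n)=(m-4nx)\,Q(y)-(m+4ny)\,Q(x).
\label{key}
\end{equation}

\smallskip
{\it Step 2: summation by parts.} Divide (\ref{key}) by
$D_{n+1}(x)=D_n(x)Q(y)=Q(x)D_n(x+1)$ to obtain
$$
nR(n)\,\frac{2x+n}{D_{n+1}(x)}=\frac{m(x)-4nx}{D_n(x)}-\frac{m(x)+4n(x+n)}{D_n(x+1)}.
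$$
Sum over $x=c,c+1,\ldots.$ Both fractions on the right are $O(|x|^{-2}),$ so we may sum them
separately and replace $x$ by $x-1$ in the second. The coefficient of $1/D_n(x)$ becomes
$$
m(x)-m(x-1)-4n(2x+n-1)=-(4n-2)(2x+n-1).
$$
The shifted sum has no term with $x=c,$ so we must add back $P_n(c)/D_n(c),$ where
$$
P_n(c)=m(c-1)+4n(c+n-1)=5n^2+6n(c-1)+2(c-1)^2-\sigma.
$$
This gives the discrete form of (\ref{calc}):
\begin{equation}
(4n-2)S_n(c)+nR(n)S_{n+1}(c)=\frac{P_n(c)}{D_n(c)}.
\label{red}
\end{equation}

\smallskip
{\it Step 3: iteration.} Put $w_n=\prod_{j=1}^{n-1}\frac{-jR(j)}{4j-2}$ and multiply
(\ref{red}) by $w_n/(4n-2).$ Since $\prod_{j=1}^n\frac{4j-2}{j}=\binom{2n}{n},$ the result is
\begin{equation}
w_nS_n(c)-w_{n+1}S_{n+1}(c)=
\frac{(-1)^{n-1}R(1)\cdots R(n-1)}{n\binom{2n}{n}}\,\frac{P_n(c)}{D_n(c)}.
\label{tel}
\end{equation}
To bound the remainder, write
$$
w_nS_n(c)=\sum_{k=0}^{\infty}\frac{2(c+k)+n-1}{Q(c+k)}
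\prod_{j=1}^{n-1}\frac{-jR(j)}{(4j-2)\,Q(c+k+j)}.
$$
As $R$ and $Q$ are monic quartics, there is a $j_0$ such that the $j$th factor of the product
has modulus at most $1/2$ for all $j\ge j_0$ and $k\ge0.$ The finitely many earlier factors are
bounded in $k.$ So the $k$th term of the sum is $O(n2^{-n}(k+1)^{-3})$ uniformly in $n$ and $k,$
and $w_nS_n(c)\to0.$ Summing (\ref{tel}) over $n\ge1,$ we find
\begin{equation}
\sum_{k=0}^{\infty}\frac{2(c+k)}{Q(c+k)}=\sum_{n=1}^{\infty}
\frac{(-1)^{n-1}R(1)\cdots R(n-1)}{n\binom{2n}{n}}\,\frac{P_n(c)}{D_n(c)}.
\label{quartic}
\end{equation}

\smallskip
{\it Step 4: substitution.} Take $c=(\alpha+\beta)/2,$ $d=(\beta-\alpha)/2$ and
$$
Q(x)=((x-d)^2-a^2)((x+d)^2-a^2)=x^4-2(a^2+d^2)x^2+(a^2-d^2)^2.
$$
Then $Q(c+k)=((k+\alpha)^2-a^2)((k+\beta)^2-a^2)\ne0,$ and
\begin{gather*}
D_n(c)=(\alpha\pm a)_n(\beta\pm a)_n,\qquad R(n)=(n^2-4a^2)(n^2-(\alpha-\beta)^2),\\
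P_n(c)=5n^2+3n(\alpha+\beta-2)+2(\alpha-1)(\beta-1)-2a^2.
\end{gather*}
Thus (\ref{quartic}) is (\ref{main}).

Finally, $\Phi$ is meromorphic, and
$$
(\beta-\alpha)\Phi(z)=\sum_{k=0}^{\infty}
\left(\frac{1}{(k+\alpha)^2-z^2}-\frac{1}{(k+\beta)^2-z^2}\right).
$$
Expanding in geometric series for small $z$ shows that (\ref{gen}) is its Maclaurin series.
If this series converges at $a\ne0,$ then it represents $\Phi$ for $|z|<|a|.$ Since $\Phi$ is
continuous at $a,$ Abel's limit theorem shows that its sum at $a$ is $\Phi(a).$
\end{proof}

Choosing instead $c=\alpha$ and $Q(x)=(x^2-a^2)(x^2-b^2)$ in (\ref{quartic}), we have
$R(n)=(n^2-(a+b)^2)(n^2-(a-b)^2),$ and we recover \cite[Theorem 3]{hp}.

\begin{corollary} \label{c1}
Let $\alpha,a,b$ be complex numbers such that none of $\alpha\pm a,$ $\alpha\pm b$ lies in
$\{0,-1,-2,\ldots\}.$ Then
\begin{multline*}
\sum_{k=0}^{\infty}\frac{k+\alpha}{((k+\alpha)^2-a^2)((k+\alpha)^2-b^2)}
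=\frac12\sum_{n=1}^{\infty}
\frac{(-1)^{n-1}(1\pm a\pm b)_{n-1}}{n\binom{2n}{n}(\alpha\pm a)_n(\alpha\pm b)_n}\\
\times\bigl(5n^2+6n(\alpha-1)+2(\alpha-1)^2-a^2-b^2\bigr).
\end{multline*}
\end{corollary}

Cohen's formula (\ref{cohen}) is the case $c=1,$ $\sigma=u^2,$ $\tau=-v^4$ of (\ref{quartic}).

If we split off one term of the remainder before each use of (\ref{tel}), the ratio of the
series improves from $-1/4$ to $-2^{-10}.$ This is the usual diagonal summation
(compare \cite{az,hp}).

\begin{theorem} \label{t2}
Let $Q$ and $c$ be as in Section {\rm2}. Then
$$
\sum_{k=0}^{\infty}\frac{2(c+k)}{Q(c+k)}=\sum_{n=1}^{\infty}
\frac{(-1)^{n-1}R(1)\cdots R(n-1)}{n\binom{2n}{n}}\,\frac{V_n}{D_{n+1}(c+n-1)},
$$
where
\begin{align*}
V_n={}&(4n-2)(3n+2c-3)\,Q(c+2n-1)\\
&+\bigl(13n^2+10n(c-1)+2(c-1)^2-\sigma\bigr)Q(c+n-1).
\end{align*}
\end{theorem}

\begin{proof}
By definition,
$$
S_n(c+n-1)=\frac{3n+2c-3}{D_n(c+n-1)}+S_n(c+n),
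$$
and $P_n(c+n)=13n^2+10n(c-1)+2(c-1)^2-\sigma.$ So (\ref{tel}), with $c+n$ in place of $c,$
shows that the $n$th term on the right of the asserted identity is
$$
w_nS_n(c+n-1)-w_{n+1}S_{n+1}(c+n).
$$
The series therefore telescopes. Its remainder $w_nS_n(c+n-1)$ is a tail of the sum bounded
termwise in Step 3, and so tends to zero.
\end{proof}

The two choices of $Q$ and $c$ made above turn Theorem \ref{t2} into Theorems 2 and 4 of
\cite{hp}, respectively. For $Q(x)=x^4$ and $c=1$ it is the series of Amdeberhan and
Zeilberger \cite{az},
\begin{equation}
\zeta(3)=\frac12\sum_{n=1}^{\infty}\frac{(-1)^{n-1}(205n^2-160n+32)}{n^5\binom{2n}{n}^5}.
\label{saz}
\end{equation}

\section{Supercongruences related to the Amdeberhan-Zeilberger series}

Guillera and Zudilin \cite{gz} and Z.-W.~Sun \cite{sun} conjectured $p$-adic analogues of
(\ref{saz}). The following ones were proved in \cite[Theorem 8]{hp} with the help of a dual WZ
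pair and Whipple's ${}_7F_6$ transformation. We show that (\ref{key}) can replace both tools.
Write $H_n^{(r)}=\sum_{k=1}^nk^{-r}$ and $H_n=H_n^{(1)},$ and put
$$
t_k=(205k^2+160k+32)\binom{2k}{k}^5.
$$

\begin{theorem} \label{t3}
For an odd prime $p$ we have
\begin{align*}
\sum_{k=0}^{p-1}(-1)^kt_k&\equiv32p^2+64p^3H_{p-1}\pmod{p^7}&&\text{if } p\ne5,\\
\sum_{k=0}^{(p-1)/2}(-1)^kt_k&\equiv32p^2\pmod{p^5}&&\text{if } p>3.
\end{align*}
\end{theorem}

We begin with a new proof of the finite identity in \cite[Lemma 1]{hp}.

\begin{lemma} \label{l1}
For $n\ge1,$ let $T_n=\sum_{k=0}^{n-1}(2k+n)\binom{n+k-1}{k}^4.$ Then
$$
\sum_{k=0}^{n-1}(-1)^{n-1-k}t_k=16n\binom{2n}{n}T_n.
$$
\end{lemma}

\begin{proof}
Take $Q(x)=x^4$ and $x=k$ in (\ref{key}), and multiply by $n^{-4}\binom{n+k-1}{k}^4.$
With $m(k)=k^2+(k+n)^2,$ this gives
\begin{multline*}
n(2k+n)\binom{n+k-1}{k}^4\\
=(m(k)-4nk)\binom{n+k}{n}^4-(m(k)+4n(k+n))\binom{n+k-1}{n}^4.
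\end{multline*}
The last term vanishes at $k=0.$ Summing over $0\le k\le n-1$ and replacing $k$ by $k+1$ in
that term, we obtain
$$
nT_n=-(4n+2)\sum_{k=0}^{n-1}(2k+n+1)\binom{n+k}{n}^4+13n^2\binom{2n-1}{n}^4.
$$
The sum on the right equals $T_{n+1}-(3n+1)\binom{2n}{n}^4,$ and
$\binom{2n-1}{n}=\frac12\binom{2n}{n}.$ Hence
$$
16nT_n+16(4n+2)T_{n+1}=(205n^2+160n+32)\binom{2n}{n}^4.
$$
After multiplication by $\binom{2n}{n},$ this says that $A_n=16n\binom{2n}{n}T_n$ satisfies
$A_n+A_{n+1}=t_n.$ Since $A_1=32=t_0,$ the lemma follows by induction.
\end{proof}

The congruences in the next lemma are classical, and we include the standard argument.

\begin{lemma} \label{l2}
For a prime $p>5$ we have $H_{p-1}\equiv H_{p-1}^{(3)}\equiv0\pmod{p^2}$ and
$$
H_{p-1}^{(4)}\equiv\sum_{0<j<k<p}\frac{1}{jk^3}\equiv0\pmod p.
$$
\end{lemma}

\begin{proof}
Multiplying the summation index by a primitive root shows that $H_{p-1}^{(r)}\equiv0\pmod p$
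for $1\le r\le4.$ For $r=1,3,$ pairing $k$ with $p-k$ gives
$2H_{p-1}^{(r)}\equiv-rpH_{p-1}^{(r+1)}\equiv0\pmod{p^2}.$ The substitution
$(j,k)\mapsto(p-k,p-j)$ shows that the double sum is congruent modulo $p$ to
$\sum_{0<j<k<p}1/(j^3k).$ These two double sums add up to
$H_{p-1}H_{p-1}^{(3)}-H_{p-1}^{(4)}\equiv0\pmod p.$
\end{proof}

\subsection*{Proof of Theorem \ref{t3}}
By Lemma \ref{l1}, the first sum in the theorem is $A_p=16p\binom{2p}{p}T_p.$ Let $p>5.$
We have
$$
T_p=p+p^4\sum_{k=1}^{p-1}\frac{2k+p}{k^4}\prod_{j=1}^{k-1}\Bigl(1+\frac pj\Bigr)^4.
$$
Modulo $p^2,$ the sum over $k$ is
$$
2H_{p-1}^{(3)}+pH_{p-1}^{(4)}+8p\sum_{0<j<k<p}\frac1{jk^3},
$$
which vanishes by Lemma \ref{l2}. Thus $T_p\equiv p\pmod{p^6}.$

Next put $z_k=1/(k(p-k))$ for $1\le k\le(p-1)/2.$ Both $\sum z_k=H_{p-1}/p$ and
$\sum z_k^2\equiv H_{p-1}^{(4)}/2$ vanish modulo $p,$ and hence so does $\sum_{j<k}z_jz_k.$
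Pairing $k$ with $p-k,$ we get
$$
\frac12\binom{2p}{p}=\prod_{k=1}^{p-1}\Bigl(1+\frac pk\Bigr)
=\prod_{k=1}^{(p-1)/2}(1+2p^2z_k)\equiv1+2pH_{p-1}\pmod{p^5}.
$$
This proves the first congruence for $p>5.$ For $p=3,$ its two sides differ by
$9100800-2880=3^7\cdot4160.$

It follows from Lemma \ref{l2} that $A_p\equiv32p^2\pmod{p^5}$ for $p>5.$ The same holds for
$p=5,$ because the formula for $T_p$ gives $T_5\equiv5\pmod{5^4},$ and
$\binom{10}{5}\equiv2\pmod{5^3}.$ Since $p^5$ divides $t_k$ for $p/2<k<p,$ the second
congruence follows. \qed

\end{document}
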